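\documentclass{svproc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumitem}

\def\str#1{\mathbf{#1}}
\def\F{\mathcal{F}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Forb}{Forb}

\begin{document}
\mainmatter
\title{Indivisibility and forbidden triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Indivisibility and forbidden triangles}
\institute{}
\maketitle

\begin{abstract}
We show that the El-Zahar--Sauer criterion for indivisibility does not extend to free amalgamation classes in infinite binary languages, and that no Borel condition can replace it. We also construct a divisible Urysohn space with only three spheres up to isometry.
\end{abstract}

\section{Introduction}
Let $L$ be a countable set of \emph{labels}. An \emph{$L$-graph} is a set of vertices in which every pair $u\neq v$ carries a label $\lambda(u,v)=\lambda(v,u)\in L$. It can be viewed as a structure with one binary relation for each label. A \emph{triangle} is an unordered triple of labels, possibly with repetitions. For a set $\F$ of triangles, $\Forb(\F)$ is the class of finite $L$-graphs in which no three vertices span a member of $\F$. We call $\F$ \emph{free} if some label, denoted by $0$, occurs in none of its members. In this case $\Forb(\F)$ has free amalgamation, with $0$ playing the role of a non-edge.

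A \emph{copy} of a countable structure $\str M$ is a substructure isomorphic to $\str M$. We say that $\str M$ is \emph{indivisible} if every finite colouring of its vertices has a monochromatic copy. We call it \emph{totally divisible} if its vertices can be coloured with infinitely many colours so that every copy receives all of them; then a vertex has infinite big Ramsey degree. An \emph{orbit} of a homogeneous structure $\str M$ is a substructure induced on an orbit of the pointwise stabiliser of a finite set $F$, acting on the vertices outside $F$.

The triangle-free Henson graph was shown to be indivisible by Komj\'ath and R\"odl~\cite{KR}, and the other Henson graphs by El-Zahar and Sauer~\cite{ES89}. The latter authors found that a Henson digraph is indivisible exactly when the ages of its orbits form a chain under inclusion~\cite{ES93}. Sauer developed this \emph{chain criterion} for other free amalgamation classes in finite languages~\cite{Sauer03,Sauer20}. In 2007, Delhomm\'e, Laflamme, Pouzet and Sauer recorded Sauer's expectation that it extends to free amalgamation classes in infinite binary languages~\cite[Section~1.4]{DLPS}.

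We show that this fails already for a chain of length two, and we identify the missing condition. A label $a$ is \emph{low} if $(a,a,b)\in\F$ for some $b$, and \emph{high} otherwise. A \emph{ladder} in $\F$ consists of high labels $a_0,a_1,\ldots$ and arbitrary labels $b_0,b_1,\ldots$ such that
\[(a_m,a_n,b_m)\in\F\quad\text{whenever } m<n.\]
The labels $a_n$ of a ladder are distinct, because they are high.

\begin{theorem}\label{thm:main}
Let $\F$ be a free set of triangles with finitely many low labels, and let $\str M$ be the Fra\"\i ss\'e limit of $\Forb(\F)$. Assume that $\str M$ has exactly two orbits up to isomorphism. If $\F$ has no ladder, then $\str M$ is indivisible. If $\F$ has a ladder, then $\str M$ is totally divisible.
\end{theorem}

One of the two orbits is $\str M$ itself, so their ages always form a chain. To obtain examples, take $L=\{0,d,e,a_0,a_1,\ldots\}$ and a graph $\Gamma$ on $\omega$. Let $\str M_\Gamma$ be the limit given by forbidding $(e,e,d)$ and all triangles $(a_m,a_n,d)$ such that $mn$ is an edge of $\Gamma$.

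\begin{corollary}\label{cor}
The structures $\str M_\Gamma$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{C1} Each has free amalgamation, and the ages of its orbits form a chain of length two.
\item\label{C2} $\str M_\Gamma$ is indivisible if $\Gamma$ has no infinite clique, and totally divisible otherwise.
\item\label{C3} The set of graphs $\Gamma$ for which $\str M_\Gamma$ is indivisible is complete coanalytic. In particular, it is not Borel.
\end{enumerate}
\end{corollary}

Indeed, $e$ is the only low label, so \ref{C1} follows from Lemma~\ref{lem:orbits} below. A ladder exists exactly when $\Gamma$ has an infinite clique, which gives~\ref{C2}. For~\ref{C3}, containing an infinite clique is an analytic condition, and a tree is well-founded if and only if its comparability graph has no infinite clique. The well-founded trees form a complete coanalytic set~\cite{Kechris}.

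The question about infinite languages arose in the study of metric spaces. Let $S\ni0$ be a countable set of non-negative reals such that the finite metric spaces with distances in $S$ form an amalgamation class. Their limit is the \emph{Urysohn space} $\str U_S$. Apart from the whole space, its orbits are isometric to its spheres, and the sphere of radius $r$ is isometric to $\str U_{S\cap[0,2r]}$. So the orbits always form a chain. Sauer proved that $\str U_S$ is indivisible if $S$ is finite~\cite{Sauer12}. It is divisible if $S$ is unbounded or dense in an interval $[0,r]$~\cite{DLPS}, and in both cases there are infinitely many non-isometric spheres. No characterisation of the indivisible spaces $\str U_S$ is known; see~\cite{NVT,Liao}. Our colouring shows that finitely many spheres are not enough.

\begin{theorem}\label{thm:metric}
Put $S=\{0,1,20,39,40\}\cup\{10+\frac1n,\ 30-\frac1n : n\geq1\}$. The space $\str U_S$ exists, has exactly three spheres of positive radius up to isometry, and is totally divisible.
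\end{theorem}

The colouring counts the steps of a walk down an enumeration of the structure. In spirit it is related to the walks and oscillations of Todorcevic~\cite{Todorcevic} and to the lower bounds for tuples in structures with infinitely many labels~\cite{HKTZ}. Our construction of a red copy in Section~\ref{sec:main} follows the method of~\cite{KR,ES89}, in which auxiliary vertices are added before each vertex of the copy. We do not obtain a criterion for longer chains of orbits or for general Urysohn spaces, and these problems remain open.

\section{Preliminaries}\label{sec:prelim}
Let $\Forb(\F)$ have strong amalgamation and let $\str M$ be its Fra\"\i ss\'e limit. We take $\omega$ as the vertex set of $\str M$. Triangles outside $\F$ are called \emph{allowed}.

A \emph{type} is a function $p$ from a finite set of vertices to $L$ such that the triangle $(p(x),p(y),\lambda(x,y))$ is allowed for all distinct $x,y\in\dom p$. A vertex $u\notin\dom p$ \emph{realises} $p$ if $\lambda(u,x)=p(x)$ for every $x\in\dom p$. The orbits of $\str M$ are the sets of realisations of types. By strong amalgamation, a copy containing $\dom p$ contains infinitely many realisations of $p$. If $\F$ is free, then extending a type by the value $0$ on finitely many vertices again gives a type.

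For a label $a$, put $D(a)=\{b:(a,a,b)\in\F\}$.

\begin{lemma}\label{lem:orbits}
The orbit given by a type $p$ is the Fra\"\i ss\'e limit of the members of $\Forb(\F)$ that use no label from $\bigcup_{x\in\dom p}D(p(x))$. Hence $\str M$ has exactly two orbits up to isomorphism if and only if there is a low label and $D(a)$ is the same for all low labels $a$.
\end{lemma}
\begin{proof}
The orbit is homogeneous, since its finite partial isomorphisms extend to automorphisms of $\str M$ fixing $\dom p$ pointwise. A structure $\str B\in\Forb(\F)$ embeds into it if and only if joining each vertex of $\str B$ to $\dom p$ according to $p$ creates no forbidden triangle. The only triangles to check have the form $(p(x),p(x),b)$, where $b$ is used in $\str B$. The second statement follows, as each label occurs in a two-vertex member of $\Forb(\F)$.\qed
\end{proof}

When we work in a copy $C$, all types are assumed to have domains contained in $C$. A set $X\subseteq C$ is \emph{dense in} a type $q$ if every type extending $q$ has a realisation in $X$. Density is inherited by extensions of $q$. We will repeatedly use the following fact:
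\begin{itemize}
\item[$(*)$] If $X_1\cup\dots\cup X_r$ is dense in $q$, then some $X_i$ is dense in an extension of $q$.
\end{itemize}
Otherwise we could extend $q$ in $r$ steps so that its realisations miss $X_1,\ldots,X_r$ in turn.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We first give a sufficient condition for total divisibility. It does not need $\F$ to be free, and we will use it again for metric spaces. We then verify the condition for ladders, and finally treat the case with no ladder.

Fix distinct labels $e,a_0,a_1,\ldots$ and labels $c,f\neq e$, where $c=f$ is permitted. Put $B=\{c,e,f,a_0,a_1,\ldots\}$ and fix a set $H$ of labels containing $B\setminus\{e\}$. We assume the following.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} The triangle $(h,h,b)$ is allowed for all $h\in H$ and $b\in B$.
\item\label{A2} The triangle $(f,a_n,b)$ is allowed for all $n$ and all $b\in B$.
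\end{enumerate}

\begin{definition}
A \emph{fan} in a copy $C$ is a pair $(p,V)$, where $p$ is a type with values in $H$ and $V\subseteq C\setminus\dom p$ is finite, such that all pairs in $V$ have label $c$ and $p\cup\{v\mapsto b\}$ is a type for all $v\in V$ and $b\in B$. Its \emph{branches} are the functions
\[p_{v,b}=p\cup\{v\mapsto b\}\cup\{v'\mapsto c: v'\in V\setminus\{v\}\}\qquad(v\in V,\ b\in B).\]
A set $X\subseteq C$ is \emph{negligible} for the fan if it is dense in no type extending a branch. A fan $(p',V')$ \emph{refines} $(p,V)$ if $p\subseteq p'$, $V'\subseteq V$, and $p'(v)=c$ for every $v\in V\setminus V'$.
\end{definition}

Branches are types by~\ref{A1}, and finite unions of negligible sets are negligible by~$(*)$. Refinement is transitive. Every branch of a refinement extends a branch of the original fan, so negligible sets stay negligible.

For a vertex $w$ of $\str M$, not necessarily in $C$, and for $s\in\omega$, put
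\[X(w,s)=\bigl\{u\in C\setminus\{w\} : \lambda(w,u)\in\{e\}\cup\{a_n:n>s\}\bigr\}.\]
Our last assumption is this.
\begin{enumerate}[label=(A\arabic*),leftmargin=*,start=3]
\item\label{A3} For every copy $C$, every fan $(p,V)$ in $C$ with $|V|\geq4$, and every vertex $w$ of $\str M$, there are $s\in\omega$ and a refinement $(p',V')$ with $|V\setminus V'|\leq3$ for which $X(w,s)$ is negligible.
\end{enumerate}

\begin{proposition}\label{prop:walk}
If \ref{A1}, \ref{A2} and \ref{A3} hold, then $\str M$ is totally divisible.
\end{proposition}
\begin{proof}
For a vertex $u$ we define a \emph{walk} $k_0>k_1>\cdots$. Let $k_0$ be the least vertex with $\lambda(k_0,u)=e$. Given $k_j$, let $k_{j+1}$ be the least $w<k_j$ such that $\lambda(w,u)=a_n$ for some $n\geq k_j$. The walk stops if there is no such $w$. Let $J(u)$ be its number of steps. Fix a function $\varphi\colon\omega\to\omega$ that takes every value infinitely often. Give $u$ the colour $\varphi(\lfloor\log_4J(u)\rfloor)$, or the colour $0$ if $J(u)=0$.

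Let $C$ be a copy. We construct vertices $v_0<v_1<\cdots$, fans $(p_i,\{v_i\})$ in $C$, and numbers $n_i,s_i$ such that for every $i$,
\begin{enumerate}[label=(\alph*)]
\item\label{Wa} $p_{i+1}$ extends $p_i\cup\{v_i\mapsto a_{n_i}\}$, and $n_i\geq v_{i+1}$;
\item\label{Wb} $X_i=\bigcup_{w\leq v_i}X(w,s_i)$ is negligible for $(p_{i+1},\{v_{i+1}\})$;
\item\label{Wc} $s_i<v_{i+2}$.
\end{enumerate}

Start with $p_0=\emptyset$, any $v_0\in C$, and $s_{-1}=0$. Suppose that $p_i$, $v_i$ and $s_{i-1}$ are given. Choose a set $V\subseteq C$ of $3v_i+4$ realisations of $p_i\cup\{v_i\mapsto f\}$, all larger than $v_i$ and $s_{i-1}$, whose pairs have label $c$. By~\ref{A1}, they can be chosen one at a time. Put $n_i=\max V$ and $p=p_i\cup\{v_i\mapsto a_{n_i}\}$. Then $(p,V)$ is a fan: the triangles to check are $(p(z),p(z),b)$ for $z\in\dom p_i$, and $(f,a_{n_i},b)$.

Apply \ref{A3} successively to $w=0,1,\ldots,v_i$, and let $s_i$ be the largest of the resulting numbers $s$. We arrive at a refinement $(p',V')$ with $V'\neq\emptyset$. Pick $v_{i+1}\in V'$, and let $p_{i+1}$ extend $p'$ by the value $c$ on $V'\setminus\{v_{i+1}\}$. The fan $(p_{i+1},\{v_{i+1}\})$ refines $(p',V')$. This completes the construction.

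Let $N=2\cdot4^t$ and $q=p_{N+1}\cup\{v_{N+1}\mapsto e\}$. For each $i\leq N$, the type $q$ extends a branch of $(p_{i+1},\{v_{i+1}\})$. By \ref{Wb} and $(*)$, the set $X_0\cup\dots\cup X_N$ is not dense in $q$. Hence $q$ has a realisation $u\in C$ outside this set.

Consider the walk of $u$ and the intervals $I_i=(v_i,v_{i+1}]$. We have $k_0\in I_N$, because $u\notin X_N$ and $\lambda(v_{N+1},u)=e$. Suppose that $k_j\in I_i$, where $i\leq N$. By~\ref{Wa}, the vertex $v_i$ is a candidate for $k_{j+1}$, so $k_{j+1}$ exists and $k_{j+1}\leq v_i$. If $i\geq2$, then no $w\leq v_{i-2}$ is a candidate, since $u\notin X_{i-2}$ and $s_{i-2}<v_i<k_j$ by~\ref{Wc}. In that case $k_{j+1}\in I_{i-1}\cup I_{i-2}$.

The walk therefore makes at least $N/2$ steps. It reaches $[0,v_0]$ within $N+1$ steps and then makes at most $v_0$ more. Thus
\[4^t\leq J(u)\leq 2\cdot4^t+1+v_0 .\]
For all large $t$, the vertex $u$ has colour $\varphi(t)$. So $C$ receives every colour.\qed
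\end{proof}

For the rest of this section, $\F$ satisfies the assumptions of Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:ladder}
If $\F$ has a ladder, then $\str M$ is totally divisible.
\end{lemma}
\begin{proof}
Let $(a_n,b_n)_{n\in\omega}$ be a ladder. By Lemma~\ref{lem:orbits}, there is a triangle $(e,e,d)\in\F$. Put $c=f=0$ and let $H$ be the set of high labels. Then \ref{A1} and \ref{A2} hold. To verify \ref{A3}, we work in a copy $C$ and use the following statement.

\begin{itemize}
\item[$(\dagger)$] If $X$ is not negligible for a fan $(p,V)$, then there is a refinement $(p',V')$ with $|V\setminus V'|=1$ that has the following property. For every type $q'$ extending one of its branches, there is $u\in X\setminus\dom q'$ such that $q'\cup\{u\mapsto g\}$ is a type for every label $g$.
\end{itemize}

To prove $(\dagger)$, let $X$ be dense in $q\supseteq p_{v,b}$. Put $V'=V\setminus\{v\}$, and let $p'$ extend $p$ by $0$ on $\dom q\setminus(\dom p\cup V')$. This is a refinement. If $q'$ extends one of its branches, then $\dom q\subseteq\dom q'$. Extend $q$ by $0$ to $\dom q'$, and let $u\in X$ realise this extension. For $z\in\dom p$, the labels $q'(z)$ and $\lambda(u,z)$ are equal and high. For every other $z\in\dom q'$, one of them is $0$: we have $q'(z)=0$ if $z\in\dom q\setminus V'$, and $\lambda(u,z)=0$ otherwise. So all triangles $(q'(z),\lambda(u,z),g)$ are allowed, and $(\dagger)$ follows.

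Now fix a fan and a vertex $w$, and write $Y_a=\{u\in C\setminus\{w\}:\lambda(w,u)=a\}$. If $Y_e$ is not negligible, apply $(\dagger)$ to it. For $u\in Y_e$, no realisation of $q'\cup\{u\mapsto d\}$ lies in $Y_e$, as it would span $(e,e,d)$ with $u$ and $w$. So $Y_e$ becomes negligible.

Next consider $Y=\bigcup_nY_{a_n}$. If it is not negligible, apply $(\dagger)$ to it. If it is negligible before or after this step, then \ref{A3} holds with $s=0$. Otherwise $Y$ is dense in a type $q'$ extending a branch of the refined fan. Let $u$ be the vertex given by $(\dagger)$, say $u\in Y_{a_m}$. By the definition of a ladder, no realisation of $q'\cup\{u\mapsto b_m\}$ lies in $Y_{a_n}$ with $n>m$. Hence $Y_{a_0}\cup\dots\cup Y_{a_m}$ is dense in this type, and by $(*)$ some $Y_{a_s}$ is not negligible.

Apply $(\dagger)$ once more, now to $Y_{a_s}$. Taking $g=b_s$ shows that $\bigcup_{n>s}Y_{a_n}$ is negligible for the resulting fan, and therefore so is $X(w,s)$. We have removed at most three vertices from $V$. This proves \ref{A3}, and Proposition~\ref{prop:walk} applies.\qed
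\end{proof}

\begin{lemma}\label{lem:noladder}
If $\F$ has no ladder, then $\str M$ is indivisible.
\end{lemma}
\begin{proof}
It suffices to consider two colours, red and blue. We work in the copy $\str M$ itself. Call a type \emph{red} if the set of red vertices is dense in it. Extensions of a red type are red. A type that is not red has an extension with no red realisation, and so it has infinitely many blue realisations.

For a finite set $F$ of vertices, let $W(F)$ be the set of types with domain $F$ and only high values. A \emph{cover} of $T\subseteq W(F)$ is a finite family of functions $q_1,\ldots,q_r$, with finite domains disjoint from $F$ and from each other, such that for each $t\in T$ some $t\cup q_i$ is a red type. Call $T$ \emph{small} if, for every finite set $Z$, it has a cover whose domains avoid $Z$. Subsets of small sets are small. So are their finite unions, since we can choose covers with disjoint domains one after another.

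\smallskip
\emph{Case 1: $W(F)$ is small for every finite $F$.} We construct an embedding $j\mapsto u_j$ of $\str M$ into the red vertices. Before stage $j$ we have a finite set $F\supseteq\{u_0,\ldots,u_{j-1}\}$ and, for each $x\geq j$, a type $p_x$ with domain $F$. They satisfy the following conditions.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{R1} $p_x(u_i)=\lambda(i,x)$ for all $i<j$.
\item\label{R2} The triangle $(p_x(z),p_y(z),\lambda(x,y))$ is allowed for all $z\in F$ and all distinct $x,y\geq j$.
\item\label{R3} Each $p_x$ is red or belongs to $W(F)$.
\end{enumerate}
At the start, $F$ and all $p_x$ are empty.

Let $X$ be either $\{j\}$ or a set $\{x>j:\lambda(j,x)=e\}$, where $e$ is a low label. By Lemma~\ref{lem:orbits}, the triangle $(a,a,\lambda(x,y))$ is allowed for every label $a$ and all distinct $x,y\in X$. We make the types of all members of $X$ red as follows. Take a cover $q_1,\ldots,q_r$ of $W(F)$. For each $x\in X$ with $p_x\in W(F)$, replace $p_x$ by a red type $p_x\cup q_i$. Then add the domains of $q_1,\ldots,q_r$ to $F$, and extend every $p_x$, $x\geq j$, by $0$ wherever it is undefined. At a new vertex $z$, either one of $p_x(z)$ and $p_y(z)$ is $0$, or they are equal and $x,y\in X$. Hence \ref{R1}--\ref{R3} are preserved.

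Do this for each of the finitely many sets $X$. Now $p_j$ is red, so it has a red realisation $u_j$. Add $u_j$ to $F$ and put $p_x(u_j)=\lambda(j,x)$ for every $x>j$. The new functions are types by \ref{R2} for the pair $j,x$. Condition \ref{R2} holds at $z=u_j$ because the triangle on $j,x,y$ in $\str M$ is allowed. Condition \ref{R3} holds because every type that received a low value was already red. This completes stage $j$, and by \ref{R1} the construction yields a red copy.

\smallskip
\emph{Case 2: $W(F)$ is not small for some $F$.} For $T\subseteq W(F)$, $t\in T$, $z\in F$ and $b\in L$, put
\[T[t,z,b]=\{t'\in T:(t(z),t'(z),b)\in\F\}.\]
We claim that there is a set $T$ that is not small, while all the sets $T[t,z,b]$ are small. If not, we can start with $T_0=W(F)$ and choose non-small sets $T_{n+1}=T_n[t_n,z_n,b_n]$ with $t_n\in T_n$. Then $(t_m(z_m),t_n(z_m),b_m)\in\F$ whenever $m<n$. Along an infinite subsequence, $z_n$ is a fixed vertex $z$, and there the labels $t_n(z)$ and $b_n$ form a ladder. This contradiction proves the claim.

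Fix such a $T$, and a finite set $Z$ avoided by no cover of $T$. We construct an embedding $j\mapsto u_j$ of $\str M$ into the blue vertices outside $F\cup Z$ such that each $u_j$ realises some $t_j\in T$. Suppose that $u_i$ and $t_i$ are chosen for $i<j$, and put
\[q=\{u_i\mapsto\lambda(i,j):i<j\},\qquad T'=\bigcup_{i<j,\ z\in F}T[t_i,z,\lambda(i,j)].\]
The set $T'$ is small. For $t\in T\setminus T'$, the function $t\cup q$ is a type, since the triangle given by a pair $u_i,z$ is $(t_i(z),t(z),\lambda(i,j))$.

If all these types were red, then $q$, together with a cover of $T'$ avoiding $Z\cup\dom q$, would be a cover of $T$ avoiding $Z$. Hence there is $t_j\in T\setminus T'$ for which $t_j\cup q$ is not red. Let $u_j$ be a blue realisation of this type outside $Z$. Continuing in this way, we obtain a blue copy.\qed
\end{proof}

Lemmas~\ref{lem:ladder} and~\ref{lem:noladder} together prove Theorem~\ref{thm:main}.

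\section{Proof of Theorem~\ref{thm:metric}}
Here the labels are the positive elements of $S$, the function $\lambda$ is the distance, and $\F$ consists of the non-metric triangles.

\begin{lemma}\label{lem:amalg}
The finite metric spaces with distances in $S$ have strong amalgamation.
\end{lemma}
\begin{proof}
By induction, it is enough to amalgamate two one-point extensions of a space $A$, and we may assume that $A$ is non-empty. Let the extensions be given by distance functions $p$ and $q$. Put $\alpha=\max_{z\in A}|p(z)-q(z)|$ and $\beta=\min_{z\in A}(p(z)+q(z))$. The triangle inequality gives $\alpha\leq\beta$, and we need a positive element of $S$ in $[\alpha,\beta]$. Listing the differences and sums of two positive elements of $S$, we find
\begin{align*}
\alpha&\in[0,1]\cup[9,11]\cup[18,20]\cup[28,30)\cup[38,39],\\
\beta&\in\{2\}\cup(11,12]\cup(20,22]\cup[30,31]\cup(39,\infty).
\end{align*}
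In the five cases for $\beta$ we can use, respectively, $1$, $11$, $20$, $30-\frac1n$ with $n$ large, and $39$.\qed
\end{proof}

Thus $\str U_S$ exists. By Lemma~\ref{lem:orbits}, its sphere of radius $r$ is the Urysohn space with distance set $S\cap[0,2r]$. This set is $\{0,1\}$ for $r=1$, it is $S\cap[0,20]$ for $10<r\leq11$, and it is $S$ for $r\geq20$. So there are three spheres up to isometry.

We apply Proposition~\ref{prop:walk} with
\[c=20,\quad e=1,\quad f=11,\quad a_n=10+\tfrac1{n+2},\quad H=S\setminus\{0,1\}.\]
Every $b\in B$ lies in $[1,20]$. Hence \ref{A1} holds because $2h>20$ for $h\in H$, and \ref{A2} holds because $0<11-a_n<1$ and $11+a_n>20$. The remaining condition depends on the fact that $30\notin S$.

\begin{lemma}\label{lem:gap}
Condition \ref{A3} holds in $\str U_S$.
\end{lemma}
\begin{proof}
Let $(p,V)$ be a fan in a copy $C$, and let $w$ be a point of $\str U_S$. If no realisation $u\in C\setminus\{w\}$ of a branch satisfies $\lambda(u,w)\leq11$, then $X(w,0)$ is negligible already. Otherwise, let $u$ be such a realisation of a branch $p_{v,b}$, and put $V'=V\setminus\{v\}$.

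By \ref{A1}, the function $p_{v,20}\cup\{u\mapsto20\}$ is a type. Let $y\in C$ realise it. All distances in $V'\cup\{u,y\}$ equal $20$. Hence there is a point $x\in C$, outside $\dom p\cup\{v,w\}$, at distance $20$ from $u$ and at distance $40$ from every point of $V'\cup\{y\}$.

The function $p'=p\cup\{v\mapsto20,\ x\mapsto40\}$ is a type, since $y$ realises it. Moreover, $(p',V')$ is a fan refining $(p,V)$, because the only new triangles to check are $(20,20,b')$ and $(40,40,b')$ with $b'\in B$.

We have $\lambda(x,w)\leq20+11$. As $S$ does not meet $[30,31]$, it follows that $\lambda(x,w)<30$. Every realisation $z\neq w$ of $p'$ therefore satisfies
\[\lambda(z,w)\geq40-\lambda(x,w)>10 .\]
Choose $s$ such that $a_n<40-\lambda(x,w)$ for all $n>s$. Then $X(w,s)$ contains no realisation of $p'$, so it is negligible for $(p',V')$.\qed
\end{proof}

By Proposition~\ref{prop:walk}, the space $\str U_S$ is totally divisible. This completes the proof of Theorem~\ref{thm:metric}.

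\end{document}
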